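\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Pv}{P \negthinspace v \negthinspace B}
\newcommand{\Pf}{P \negthinspace f \negthinspace B}
\newcommand{\PvB}{\Pv_n}
\newcommand{\PfB}{\Pf_n}
\newcommand{\pvq}{\mathfrak{pvb}_n^!}
\newcommand{\pfq}{\mathfrak{pfb}_n^!}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sai}{S_{\alpha_i}}
\newcommand{\ois}{\omega_i^*}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem*{introV}{Theorem \ref{VirtualThm}}
\newtheorem*{introF}{Theorem \ref{FlatThm}}

\begin{document}

\title{A Short Proof of the Decomposition of the Cohomology of the Pure Virtual and Pure Flat Braid Groups}
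\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P.~Lee expressed the rational cohomology of the pure virtual braid group $\PvB$, and of the pure flat braid group $\PfB$, as a sum of $S_n$-modules induced from one-dimensional representations. We prove both decompositions directly from the presentations of the groups. The flat group is built by HNN extensions, one generator at a time, and this determines its cohomology. The virtual group is then built from the flat one, one strand at a time, by adding a free factor to the kernel of strand deletion. This bounds its Betti numbers from above. Restriction to flat subgroups shows that the bound is attained by monomials which $S_n$ permutes up to sign. Only textbook group cohomology is used: no asphericity theorem, Artin group or Koszul algebra enters the argument.
\end{abstract}

\tableofcontents

\section{Introduction}

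The subject of this paper is the rational cohomology of two groups, viewed as a representation of the symmetric group $S_n$. The pure virtual braid group $\PvB$ has generators $R_{ij}$, for distinct $i,j\in[n]:=\{1,\dots,n\}$, and relations
\begin{align}
R_{ij}R_{ik}R_{jk}&=R_{jk}R_{ik}R_{ij}, \label{YB}\\
R_{ij}R_{kl}&=R_{kl}R_{ij}, \label{Comm}
\end{align}
where different letters denote different indices. Imposing $R_{ij}R_{ji}=1$ as well gives the pure flat braid group $\PfB$. The group $S_n$ acts on both by permuting indices.

Lehrer and Solomon \cite{L-S} wrote the cohomology of the ordinary pure braid group as a sum of modules induced from one-dimensional representations. The main results of Lee's paper \cite{Lee2} are the following two counterparts. The sums run over the partitions $\alpha$ of $n$ with $l(\alpha)=n-k$ parts, and $\alpha_i$ is the number of parts equal to $i$.\footnote{The remaining notation is explained in Subsection \ref{WreathSubsection}.}

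\begin{introV}
For all $n\geq 1$ and $k\geq 0$, there is an isomorphism of $S_n$-modules
\begin{equation*}
H^k(\PvB,\Q)\cong\bigoplus_{\substack{\alpha\vdash n\\ l(\alpha)=n-k}}\ind_{\prod_i 1\wr\Sai}^{S_n}\bigotimes_i\ \ois(-1)^{i-1}.
\end{equation*}
\end{introV}

\begin{introF}
For all $n\geq 1$ and $k\geq 0$, there is an isomorphism of $S_n$-modules
\begin{equation*}
H^k(\PfB,\Q)\cong\bigoplus_{\substack{\alpha\vdash n\\ l(\alpha)=n-k}}\ind_{\prod_i S_i\wr\Sai}^{S_n}\bigotimes_i\ \Alt_i\wr\ois(-1)^{i-1}.
\end{equation*}
\end{introF}

Each theorem follows in a few lines from a basis of the cohomology that $S_n$ permutes up to sign. The difficulty lies in producing the basis. For $\PvB$, the proof in \cite{Lee2} imports it, and so depends on three earlier results:

\begin{enumerate}
\item \emph{A Classifying Space:} Bartholdi, Enriquez, Etingof and Rains \cite{BEER} glued permutohedra into a complex with fundamental group $\PvB$ and zero cellular boundary maps. They deduced asphericity from a local CAT(0) property, which Gavazzi \cite{Gav} showed to fail already for $n=3$. She proved asphericity by constructing a common cover with the Salvetti complex of an Artin group, for which the $K(\pi,1)$ conjecture is a theorem of Godelle and Paris \cite{G-P}.\footnote{That theorem uses a retraction onto parabolic subcomplexes, a CAT(0) cube complex, and the conjecture in types $A$ and $\widetilde A$. A proof of the conjecture for all finitely generated Artin groups is announced in \cite{OAI}.}

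\item \emph{The Cohomology Ring:} It is identified with a quadratic algebra $\pvq$ by means of the Koszulness theorem of \cite{BEER} and the quadraticity theorem of \cite{Lee1}.

\item \emph{A Basis:} A monomial basis of $\pvq$ is found in \cite{Lee1}.
\end{enumerate}

The shortest route we know of through the literature omits items 2 and 3 and reads the action off the cells, but it still needs all of item 1.

The proof given here uses none of the three, and quotes no result about either group. It has three steps.

\begin{enumerate}
\item We attach a flat braid group to every graph, and show that adding an edge is an HNN extension (Lemma \ref{HNNLemma}). The Mayer--Vietoris sequence then computes $H^*(\PfB,\Q)$.

\item We pass from $\PfB$ to $\PvB$ by adding the missing generators one strand at a time. At each stage, the kernel of deleting that strand merely acquires a free factor (Lemma \ref{FreeFactorLemma}). This bounds the Betti numbers of $\PvB$ from above.

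\item Lee's monomials are independent, because each is detected by its own product of flat braid groups. Their number equals the bound, so they form a basis (Proposition \ref{VirtualBasisProp}).
\end{enumerate}

Several ingredients have earlier sources. The monomials, and the passage from the basis to the decomposition, are Lee's \cite{Lee1,Lee2}. The map $\PfB\to\PvB$ and the cabling maps appear in \cite{BEER}, and Bardakov and Wu \cite{B-W} used cabling to describe $\Pv_4$ as an HNN extension. The induction on edges is modeled on deletion and restriction for hyperplane arrangements \cite{O-T}. Following Artin's combing of pure braids, Bardakov \cite{Bard} studied the kernel of strand deletion in $\PvB$ and rewrote (\ref{YB}) as conjugation rules, as we do in Lemma \ref{FreeFactorLemma}.\footnote{It is stated in \cite{Bard} that this kernel is free; see \cite[Remark 3]{S-W} for a discussion. We do not use that statement. We only compare two kernels, and never need to identify either.} We have not found Lemmas \ref{HNNLemma} and \ref{FreeFactorLemma}, or the resulting computation of the cohomology, in the literature.

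Part 2 fixes notation and states the facts from group cohomology that we need. Part 3 treats $\PfB$ and Part 4 treats $\PvB$. Part 5, which is not needed for the two theorems, identifies the cohomology rings with the quadratic algebras in whose terms \cite{Lee2} also states them.

\section{Background}

Cohomology is always rational, and $b_k(G):=\dim H^k(G)$.

\subsection{The Groups $\PvB$ and $\PfB$}
\label{GroupsSubsection}

We record two features of the presentations.

First, suppose that $R_{ji}=R_{ij}^{-1}$ for all $i,j$. Interchanging $i$ and $j$, or $j$ and $k$, then turns (\ref{YB}) into an equivalent relation, so the six relations on a set $\{i,j,k\}$ are equivalent. Hence, for any ordering of the indices, $\PfB$ is presented by the $R_{ij}$ with $i$ before $j$, subject to those relations (\ref{YB}), (\ref{Comm}) that involve only these generators.

Second, if we set equal to $1$ all generators having a given index $v$, every relation involving $v$ becomes trivial. We call the resulting homomorphism \emph{deleting the strand $v$}.

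The relations preserve exponent sums. So in $\PvB$, and in each group below that is presented by some of its generators and relations, the exponent sum of $R_{ij}$ is a class $r_{ij}\in H^1$. In the flat case we count $R_{ji}$ as $R_{ij}^{-1}$, so that $r_{ji}=-r_{ij}$. A permutation $\sigma$ acts on the cohomology rings of $\PvB$ and $\PfB$, with $\sigma r_{ij}=r_{\sigma i,\sigma j}$.

A \emph{list} is a non-empty sequence $L=(i_1,\dots,i_m)$ of distinct indices. A \emph{list partition} of $[n]$ is an unordered collection $\mL$ of lists which together contain each index exactly once. Put
\begin{equation*}
r_L:=r_{i_1i_2}r_{i_2i_3}\cdots r_{i_{m-1}i_m},\qquad r_{\mL}:=\prod_{L\in\mL}r_L,
\end{equation*}
where $r_L=1$ if $m=1$, and the lists are ordered by their first entries. If $\mL$ has $n-k$ lists, then $r_{\mL}$ has degree $k$.

\subsection{Reminders Concerning Wreath Products}
\label{WreathSubsection}

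Given $\alpha\vdash n$, cut the sequence $1,2,\dots,n$ into consecutive runs whose lengths are the parts of $\alpha$ in non-decreasing order. Call this list partition $\mL_\alpha$. The permutations that carry runs onto runs form the group $\prod_i S_i\wr\Sai$. Those that also preserve the order within each run form the subgroup $\prod_i 1\wr\Sai$.

Write an element of $S_i\wr\Sai$ as $(g_1,\dots,g_{\alpha_i},\tau)$, where $\tau$ permutes the runs of length $i$ and the $g_j$ act within them. The representations in the two theorems are the one-dimensional characters
\begin{align*}
\ois(-1)^{i-1}&:\quad (1,\dots,1,\tau)\mapsto\sgn(\tau)^{i-1},\\
\Alt_i\wr\ois(-1)^{i-1}&:\quad (g_1,\dots,g_{\alpha_i},\tau)\mapsto\sgn(\tau)^{i-1}\textstyle\prod_j\sgn(g_j),
\end{align*}
and $\bigotimes_i$ is the outer tensor product.

Recall also that if an $S_n$-module is a direct sum of lines which $S_n$ permutes, then each orbit of lines spans the module induced from the action of a stabilizer on its line \cite[III.5]{B}.

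\subsection{Reminders Concerning Group Cohomology}

Besides the K\"unneth formula, we use two standard facts.

\begin{fact}
\label{HNNFact}
Let $f,g:C\to B$ be injective homomorphisms, and let
\begin{equation*}
G=\langle B,t\mid t\,f(c)\,t^{-1}=g(c),\ c\in C\rangle
\end{equation*}
be the HNN extension. Then $B\to G$ is injective, and there is an exact sequence
\begin{equation*}
\cdots\to H^{k-1}(C)\overset{\delta}{\longrightarrow}H^k(G)\overset{\mathrm{res}}{\longrightarrow}H^k(B)\to H^k(C)\to\cdots
\end{equation*}
Moreover $\delta(x|_C)=\pm\,\theta x$ for $x\in H^*(G)$, where $\theta\in H^1(G)$ is the exponent sum of $t$, and $x|_C$ is the restriction along $f$.
\end{fact}

See \cite[I.1.4 and II.2.8]{Serre} or \cite[VII.9]{B}. The last formula holds because $\delta$ is a connecting homomorphism, hence $H^*(G)$-linear up to sign, and $\delta(1)=\pm\theta$.

\begin{fact}
\label{LHSFact}
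Let $N=V*F$, with $F$ free of rank $q$. Suppose that $H$ acts on $N$, preserving $V$ and fixing every homomorphism $N\to\Q$ that vanishes on $V$. Then
\begin{equation*}
b_k(N\rtimes H)\leq b_k(V\rtimes H)+q\,b_{k-1}(H).
\end{equation*}
\end{fact}

Indeed, $BN$ is the wedge of $BV$ and $q$ circles. So $H^*(N,V)$ lies in degree $1$, where it is the trivial $H$-module $\Q^q$ of homomorphisms vanishing on $V$. The relative Serre spectral sequence \cite[Chapter 9]{Sp}
\begin{equation*}
H^s(H,H^t(N,V))\Rightarrow H^{s+t}(N\rtimes H,V\rtimes H)
\end{equation*}
therefore has a single row, and gives $H^k(N\rtimes H,V\rtimes H)\cong H^{k-1}(H)^q$. The inequality follows from the exact sequence of the pair.

\section{The Cohomology of the Pure Flat Braid Groups}

\subsection{Adding One Edge at a Time}

Let $\Gamma$ be a finite simple graph. Define a group $P(\Gamma)$ with a generator $R_{ij}=R_{ji}^{-1}$ for each edge $\{i,j\}$, the relation (\ref{YB}) for each triangle, and the relation (\ref{Comm}) for each pair of disjoint edges. The complete graph on $[n]$ gives $\PfB$.

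For an edge $e=\{a,b\}$, let $\Gamma-e$ be the result of removing $e$, and $\Gamma-b$ the result of removing the vertex $b$. Let $\Gamma_e$ be obtained from $\Gamma-b$ by keeping an edge $\{a,i\}$ only if $\{b,i\}$ is also an edge of $\Gamma$.

\begin{lemma}
\label{HNNLemma}
$P(\Gamma)$ is the HNN extension of $P(\Gamma-e)$, with stable letter $R_{ab}$, along the injections $f,g:P(\Gamma_e)\to P(\Gamma-e)$ given by
\begin{equation*}
f(R_{ai})=R_{ai}R_{bi},\qquad g(R_{ai})=R_{bi}R_{ai},\qquad f(R_{ij})=g(R_{ij})=R_{ij}\quad(i,j\neq a).
\end{equation*}
\end{lemma}

\begin{proof}
To see that $f$ is a homomorphism, the only relation that needs a computation is that of a triangle $\{a,i,j\}$ in $\Gamma_e$. Using (\ref{Comm}), and (\ref{YB}) for $(b,i,j)$ and $(a,i,j)$, we get
\begin{align*}
f(R_{ai})f(R_{aj})R_{ij}&=(R_{ai}R_{aj})(R_{bi}R_{bj})R_{ij}\\
&=R_{ij}(R_{aj}R_{ai})(R_{bj}R_{bi})=R_{ij}f(R_{aj})f(R_{ai}).
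\end{align*}
The same computation, with the letters $a$ and $b$ interchanged in $P(\Gamma-e)$, applies to $g$. The relations of $P(\Gamma)$ that contain $R_{ab}$ say exactly that $R_{ab}f(c)R_{ab}^{-1}=g(c)$ for each generator $c$ of $P(\Gamma_e)$.

It remains to show that $f$ and $g$ are injective. We use induction on the number of vertices. Following either map by deletion of the strand $b$ gives the natural map $P(\Gamma_e)\to P(\Gamma-b)$. Now $\Gamma-b$ is obtained from $\Gamma_e$ by adding edges, and it has fewer vertices than $\Gamma$. By induction, the natural map is a composite of inclusions of base groups into HNN extensions. It is therefore injective, and so are $f$ and $g$.
\end{proof}

Under restriction along $f$, the class $r_{ij}$ of an edge of $\Gamma_e$ goes to the class of the same name. If $i$ is adjacent to both $a$ and $b$, then $r_{bi}$ goes to $r_{ai}$.

\begin{proposition}
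\label{GraphProp}
Let $\Gamma$ have $n$ vertices. Then:
\begin{enumerate}
\item the ring $H^*(P(\Gamma))$ is generated by the $r_{ij}$;
\item $b_k(P(\Gamma))$ is the number of partitions of the vertex set into $n-k$ cliques;
\item for an edge $e=\{a,b\}$ and $x\in H^*(P(\Gamma))$, we have $r_{ab}\,x=0$ if and only if $x$ restricts to zero on $P(\Gamma_e)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of edges. If there are none, the group is trivial and the claims hold. Otherwise let $e=\{a,b\}$ be any edge. By induction, every class on $P(\Gamma-e)$ or on $P(\Gamma_e)$ is the restriction of a polynomial in the $r_{ij}$. In particular the sequence of Fact \ref{HNNFact} breaks into short exact sequences
\begin{equation*}
0\to H^{k-1}(P(\Gamma_e))\overset{\delta}{\longrightarrow}H^k(P(\Gamma))\to H^k(P(\Gamma-e))\to 0.
\end{equation*}
Since $\delta$ sends the restriction of $x$ to $\pm r_{ab}\,x$, claims 1 and 3 follow.

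A partition of $\Gamma$ into cliques either separates $a$ from $b$ or does not. Those of the first kind are the clique partitions of $\Gamma-e$. Erasing $b$ identifies those of the second kind with the clique partitions of $\Gamma_e$. So both sides of claim 2 satisfy the same recursion.
\end{proof}

Since $r_{ai}$ and $r_{bi}$ have the same restriction, claim 3 shows that in $H^*(\PfB)$
\begin{equation}
\label{FlatRel}
r_{ab}\,r_{ai}=r_{ab}\,r_{bi}\qquad\text{for distinct }a,b,i.
\end{equation}

\subsection{$S_n$ Representation on the Top Degree Component}

\begin{corollary}
\label{TopCor}
$H^{n-1}(\PfB)$ is spanned by the non-zero class $r_{12}r_{23}\cdots r_{n-1,n}$, and is the alternating representation.
\end{corollary}

\begin{proof}
The dimension is $1$ by Proposition \ref{GraphProp}, and the case $n=1$ is trivial. For $n\geq2$, take $\Gamma$ complete, $a=2$ and $b=1$, so that $\Gamma_e$ is the complete graph on $\{2,\dots,n\}$. The restriction of $r_{23}\cdots r_{n-1,n}$ is non-zero by induction, hence so is $r_{12}r_{23}\cdots r_{n-1,n}$.

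The transposition $(12)$ negates $r_{12}$, replaces $r_{23}$ (if present) by $r_{13}$, and fixes the other factors. By (\ref{FlatRel}) it acts as $-1$.
\end{proof}

For a list $L$, let $\Pf_L$ be the pure flat braid group whose strands are indexed by the entries of $L$. Pulling back along the deletion $\PfB\to\Pf_L$, we see that in $H^*(\PfB)$, permuting the entries of $L$ multiplies $r_L$ by the sign of the permutation.

\subsection{Basis}

For a list partition $\mL$, put $P_{\mL}:=\prod_{L\in\mL}\Pf_L$. By Corollary \ref{TopCor} and the K\"unneth formula,
\begin{equation}
\label{NonZero}
r_{\mL}\neq0\quad\text{in }H^*(P_{\mL}).
\end{equation}

\begin{proposition}
\label{FlatBasisProp}
The $r_{\mL}$, where $\mL$ runs over the partitions of $[n]$ into $n-k$ increasing lists, form a basis of $H^k(\PfB)$.
\end{proposition}

\begin{proof}
By Proposition \ref{GraphProp} there are $b_k(\PfB)$ of them, so we need only prove independence. Pulling back along the natural map $P_{\mL}\to\PfB$ kills $r_{ij}$ unless $i$ and $j$ lie in the same list of $\mL$. So it kills $r_{\mM}$ unless $\mM$ refines $\mL$. When both have $n-k$ lists, this forces $\mM=\mL$. By (\ref{NonZero}), $r_{\mL}$ itself survives.
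\end{proof}

\subsection{The Action of $S_n$ on $H^*(\PfB,\Q)$}

\begin{theorem}
\label{FlatThm}
For all $n\geq 1$ and $k\geq 0$, there is an isomorphism of $S_n$-modules
\begin{equation*}
H^k(\PfB,\Q)\cong\bigoplus_{\substack{\alpha\vdash n\\ l(\alpha)=n-k}}\ind_{\prod_i S_i\wr\Sai}^{S_n}\bigotimes_i\ \Alt_i\wr\ois(-1)^{i-1}.
\end{equation*}
\end{theorem}

\begin{proof}
The line $\Q r_{\mL}$ depends only on the set partition underlying $\mL$. So $S_n$ permutes the lines of Proposition \ref{FlatBasisProp} as it permutes set partitions. The orbits are represented by the $\mL_\alpha$ with $l(\alpha)=n-k$, and the stabilizers are the groups $\prod_i S_i\wr\Sai$. An element $(g_1,\dots,g_{\alpha_i},\tau)$ reorders the entries of the lists of length $i$, which multiplies $r_{\mL_\alpha}$ by $\prod_j\sgn(g_j)$. It also permutes $\alpha_i$ factors of degree $i-1$, which contributes $\sgn(\tau)^{i-1}$.
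\end{proof}

\section{The Cohomology of the Pure Virtual Braid Groups}

\subsection{Adding One Strand at a Time}

For $p,q\geq0$, let $G_{p,q}$ be the group with generators
\begin{equation*}
R_{ij},\qquad i\neq j\text{ in }[p+q],\quad\text{where } i<j\ \text{ or }\ i,j>p,
\end{equation*}
subject to those relations (\ref{YB}), (\ref{Comm}) that involve only these generators. Thus the last $q$ strands may cross one another either way, and any other pair crosses only one way. We have $G_{0,n}=\PvB$, and $G_{n,0}\cong\PfB$ by Subsection \ref{GroupsSubsection}.

Fix $p$ and $q$, and put
\begin{equation*}
v:=p+1,\qquad G:=G_{p,q+1},\qquad G':=G_{p+1,q}.
\end{equation*}
The generators of $G$ are those of $G'$ together with the $q$ letters $R_{iv}$, $i>v$. Deleting the strand $v$ from either group gives the same group $H\cong G_{p,q}$, in which we keep the original indices. Deletion is split by $R_{ij}\mapsto R_{ij}$, so $G'=V\rtimes H$, where $V$ is the kernel of $G'\to H$.

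\begin{lemma}
\label{FreeFactorLemma}
Let $F$ be the free group on the $R_{iv}$, $i>v$. The action of $H$ on $V$ extends to $N:=V*F$ in such a way that $G\cong N\rtimes H$, by an isomorphism which preserves the generators.
\end{lemma}

\begin{proof}
For $i\neq v$ define
\begin{equation*}
u_i:=R_{iv}^{-1},\qquad o_i:=\begin{cases}R_{vi}&\text{if }i>v,\\ u_i&\text{if }i<v.\end{cases}
\end{equation*}
(For $i>v$, these record the passage of strand $v$ under and over strand $i$.) Every $o_i$ lies in $V$, and the $u_i$ with $i>v$ are a basis of $F$.

\emph{The relations.} Each relation of $G$ that involves the index $v$ contains exactly one generator $R_{ij}$ of $H$. It says that conjugation $x\mapsto R_{ij}^{-1}xR_{ij}$ obeys one of the following rules, where $l\notin\{i,j,v\}$:
\begin{align}
o_l&\mapsto o_l,& o_io_j&\mapsto o_jo_i,\label{OldRules}\\
u_l&\mapsto u_l,& u_io_j&\mapsto o_ju_i,& u_iu_j&\mapsto u_ju_i.\label{NewRules}
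\end{align}
Indeed, the rules for $o_l$ and $u_l$ are (\ref{Comm}). If $i,j>v$, the other three are (\ref{YB}) for the triples $(v,i,j)$, $(i,v,j)$ and $(i,j,v)$. If $i<v<j$, the first triple does not occur, and the first rule repeats the second. If $i<j<v$, only the last triple occurs, and the three rules coincide. There are no other cases. In each case, (\ref{OldRules}) lists the relations of $G'$. So $G$ is obtained from $G'$ by adjoining $F$ and imposing (\ref{NewRules}).

\emph{The automorphisms.} Let $\phi=\phi_{ij}$ act on $V$ as conjugation by $R_{ij}$. The rules (\ref{NewRules}) can be rewritten as
\begin{equation*}
\phi(u_l)=u_l,\qquad\phi(u_i)=o_j\,u_i\,\phi(o_j)^{-1},\qquad\phi(u_j)=\phi(u_i)^{-1}u_j\,u_i.
\end{equation*}
When the argument on the left has index less than $v$, the formula already holds in $V$, by (\ref{OldRules}). The remaining formulas define $\phi$ on the basis of $F$, and hence on $N$. This $\phi$ is an automorphism. Indeed, it is $\phi|_V*\mathrm{id}_F$ followed by at most two moves, each of which multiplies one basis letter, on the left and right, by words in $V$ and the other basis letters.

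\emph{The action.} We check that the $\phi_{ij}$, composed from left to right, satisfy the relations of $H$. They do so on $V$. For the relation (\ref{YB}) on $(i,j,k)$, let $x_ix_jx_k$ be any of
\begin{equation*}
u_io_jo_k,\qquad u_iu_jo_k,\qquad u_iu_ju_k.
\end{equation*}
No $o$ precedes a $u$ in these words, so the rules (\ref{OldRules}) and (\ref{NewRules}) give
\begin{gather*}
x_ix_jx_k\overset{\phi_{ij}}{\longmapsto}x_jx_ix_k\overset{\phi_{ik}}{\longmapsto}x_jx_kx_i\overset{\phi_{jk}}{\longmapsto}x_kx_jx_i,\\
x_ix_jx_k\overset{\phi_{jk}}{\longmapsto}x_ix_kx_j\overset{\phi_{ik}}{\longmapsto}x_kx_ix_j\overset{\phi_{ij}}{\longmapsto}x_kx_jx_i.
\end{gather*}
Both composites also fix every other $u_l$. These elements and $V$ generate $N$, so the composites are equal. For (\ref{Comm}), both composites of $\phi_{ij}$ and $\phi_{kl}$ reverse each of $u_io_j$, $u_iu_j$, $u_ko_l$, $u_ku_l$ and fix the remaining letters $u$. So they too are equal.

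We may therefore form $N\rtimes H$. It is obtained from $V\rtimes H=G'$ by adjoining $F$ and imposing (\ref{NewRules}), so it is $G$.
\end{proof}

\begin{corollary}
\label{BoundCor}
$b_k(\PvB)$ is at most the number of list partitions of $[n]$ with $n-k$ lists.
\end{corollary}

\begin{proof}
The homomorphisms $N\to\Q$ that vanish on $V$ are spanned by the restrictions of the classes $r_{iv}\in H^1(G)$, $i>v$. Since these come from $G$, they are fixed by $H$. So Fact \ref{LHSFact} gives
\begin{equation}
\label{Recursion}
b_k(G_{p,q+1})\leq b_k(G_{p+1,q})+q\,b_{k-1}(G_{p,q}).
\end{equation}

Let $c_k(p,q)$ count the partitions of $[p+q]$ into $p+q-k$ lists such that, in each list, the entries $\leq p$ come first and in increasing order. The partitions counted by $c_k(p,q+1)$ but not by $c_k(p+1,q)$ are those in which $v$ immediately follows one of the $q$ larger indices. Erasing $v$ and remembering its predecessor shows that
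\begin{equation*}
c_k(p,q+1)=c_k(p+1,q)+q\,c_{k-1}(p,q).
\end{equation*}
By Proposition \ref{GraphProp}, $b_k(G_{p,0})=c_k(p,0)$. Induction on $q$ now gives $b_k(G_{p,q})\leq c_k(p,q)$ for all $p,q,k$. Take $p=0$ and $q=n$.
\end{proof}

\begin{example}
For $n=3$, the Betti numbers of $G_{3,0}=G_{2,1}\cong\Pf_3$ are $(1,3,1)$. The recursion (\ref{Recursion}) bounds those of $G_{1,2}$ by $(1,4,2)$, and then those of $G_{0,3}=\Pv_3$ by $(1,6,6)$.
\end{example}

\subsection{Basis}

\begin{proposition}
\label{VirtualBasisProp}
The $r_{\mL}$, where $\mL$ runs over all list partitions of $[n]$ with $n-k$ lists, form a basis of $H^k(\PvB)$.
\end{proposition}

\begin{proof}
By Corollary \ref{BoundCor}, it suffices to prove independence. Present each factor $\Pf_L$ of $P_{\mL}$ using the order of the list $L$, as in Subsection \ref{GroupsSubsection}. We get a homomorphism
\begin{equation*}
\iota_{\mL}:P_{\mL}\to\PvB,\qquad R_{ij}\mapsto R_{ij}\quad\text{for $i$ before $j$ in a list of $\mL$.}
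\end{equation*}
The pullback $\iota_{\mL}^*r_{ij}$ is $r_{ij}$ if $i$ comes before $j$ in a list of $\mL$, and is zero otherwise. So $\iota_{\mL}^*r_{\mM}=0$ unless each list of $\mM$ is a subsequence of a list of $\mL$. When both have $n-k$ lists, this forces $\mM=\mL$. By (\ref{NonZero}), $\iota_{\mL}^*r_{\mL}\neq0$.
\end{proof}

\subsection{The Action of $S_n$ on $H^*(\PvB,\Q)$}

\begin{theorem}
\label{VirtualThm}
For all $n\geq 1$ and $k\geq 0$, there is an isomorphism of $S_n$-modules
\begin{equation*}
H^k(\PvB,\Q)\cong\bigoplus_{\substack{\alpha\vdash n\\ l(\alpha)=n-k}}\ind_{\prod_i 1\wr\Sai}^{S_n}\bigotimes_i\ \ois(-1)^{i-1}.
\end{equation*}
\end{theorem}

\begin{proof}
Since $\sigma r_{\mL}=\pm r_{\sigma\mL}$, the group $S_n$ permutes the lines of Proposition \ref{VirtualBasisProp} as it permutes list partitions. The orbits are represented by the $\mL_\alpha$ with $l(\alpha)=n-k$, and the stabilizers are the groups $\prod_i 1\wr\Sai$. An element $(1,\dots,1,\tau)$ of $1\wr\Sai$ permutes $\alpha_i$ factors of $r_{\mL_\alpha}$ of degree $i-1$, and so acts by $\sgn(\tau)^{i-1}$.
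\end{proof}

\section{The Quadratic Dual Algebras}

Let $\pvq$ be the quotient of the exterior algebra on symbols $r_{ij}$ by the relations
\begin{equation}
\label{VirtualRel}
r_{ij}r_{ik}=r_{ij}r_{jk}-r_{ik}r_{kj},\qquad r_{ik}r_{jk}=r_{ij}r_{jk}-r_{ji}r_{ik},\qquad r_{ij}r_{ji}=0.
\end{equation}
Let $\pfq$ be its quotient by $r_{ji}=-r_{ij}$ and by
\begin{equation}
\label{FlatRelB}
r_{ij}r_{ik}=r_{ij}r_{jk}=r_{ik}r_{jk}
\end{equation}
instead of (\ref{VirtualRel}). The following known result \cite{BEER,Lee1} transfers Theorems \ref{FlatThm} and \ref{VirtualThm} to these algebras. We include a proof so that this version is also self-contained. The rewriting in it follows those two papers.

\begin{proposition}
The assignment $r_{ij}\mapsto r_{ij}$ defines $S_n$-equivariant isomorphisms $\pvq\cong H^*(\PvB,\Q)$ and $\pfq\cong H^*(\PfB,\Q)$.
\end{proposition}

\begin{proof}
The relations (\ref{FlatRelB}) hold in $H^*(\PfB)$ by (\ref{FlatRel}). In $H^2(\PvB)$, the coefficient of $r_{\mL}$ in a class is found by applying $\iota_{\mL}^*$. The class $r_{ij}r_{ik}$ survives only when $\mL$ contains the list $(i,j,k)$ or $(i,k,j)$. By (\ref{FlatRelB}) it then becomes $r_{ij}r_{jk}$ or $-r_{ik}r_{kj}$, which proves the first relation in (\ref{VirtualRel}). The second follows in the same way from the lists $(i,j,k)$ and $(j,i,k)$. The class $r_{ij}r_{ji}$ never survives. So both maps are defined, and it suffices to show that the monomials of Propositions \ref{FlatBasisProp} and \ref{VirtualBasisProp} span the two algebras.

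Draw $r_{ij}$ as an arrow from $i$ to $j$, using only $i<j$ in the flat case. A monomial whose underlying undirected graph contains a cycle is zero. This is clear for a cycle of length $2$. In a longer cycle, the relations express the product of two consecutive edges, joining $i$ to $j$ and $j$ to $k$, in terms of products containing an edge between $i$ and $k$. This shortens the cycle.

In a forest, if two arrows have the same tail or the same head, the relations replace them by directed paths through the same three vertices. Each new monomial is a forest with strictly more pairs of vertices joined by a directed path. So the process ends, and it leaves disjoint unions of directed paths. These are the required monomials $\pm r_{\mL}$.
\end{proof}

\begin{thebibliography}{BEER}

\bibitem[Bard]{Bard} V. G. Bardakov, \emph{The virtual and universal braids}, Fund. Math. 184 (2004), 1--18.

\bibitem[B-W]{B-W} V. G. Bardakov and J. Wu, \emph{On virtual cabling and structure of 4-strand virtual pure braid group}, arXiv:1905.07574.

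\bibitem[BEER]{BEER} L. Bartholdi, B. Enriquez, P. Etingof and E. Rains, \emph{Groups and Lie algebras corresponding to the Yang--Baxter equations}, J. Algebra 305 (2006), 742--764; corrected version, arXiv:math/0509661.

\bibitem[B]{B} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Gav]{Gav} F. Gavazzi, \emph{Spaces related to virtual Artin groups}, arXiv:2410.08640.

\bibitem[G-P]{G-P} E. Godelle and L. Paris, \emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. 272 (2012), 1339--1364.

\bibitem[Lee1]{Lee1} P. Lee, \emph{The pure virtual braid group is quadratic}, Selecta Math. 19 (2013), 461--508.

\bibitem[Lee2]{Lee2} P. Lee, \emph{On the action of the symmetric group on the cohomology of groups related to (virtual) braids}, arXiv:1304.4645.

\bibitem[L-S]{L-S} G. I. Lehrer and L. Solomon, \emph{On the action of the symmetric group on the cohomology of the complement of its reflecting hyperplanes}, J. Algebra 104 (1986), 410--424.

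\bibitem[OAI]{OAI} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem[O-T]{O-T} P. Orlik and H. Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem[Se]{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sp]{Sp} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem[S-W]{S-W} A. I. Suciu and H. Wang, \emph{The pure braid groups and their relatives}, arXiv:1602.05291.

\end{thebibliography}

\end{document}
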